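\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Steinitz theorems with prescribed geometry]{Steinitz theorems for surfaces with prescribed geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which graphs are weighted Delaunay decompositions of a given surface? For Euclidean tori we give a complete answer: the tori that realize a graph fill an ideal polygon of the Farey tessellation, whose vertices are the slopes of its simple cycles. For hyperbolic surfaces we prove a necessary condition and a sufficient condition that differ by a factor linear in the genus and independent of the metric. We also show that a convex polyhedral surface in any projective $3$-manifold can be approximated by convex polyhedral surfaces of every combinatorial type of large face-width.
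\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq 1$ and $G=(V,E,F)$ a cellular decomposition of $S$. Loops and multiple edges are allowed, and every face has at least three sides. We call $G$ \emph{essentially $3$-connected} if its graph lifts to a $3$-connected graph on the universal cover. On the sphere, Steinitz's theorem says that $3$-connectivity is the only obstruction to a convex realization. We study the same problem in positive genus, with the geometry fixed in advance. \medskip

\noindent\textbf{Weighted Delaunay decompositions.} Let $X$ be $S$ with a Euclidean or hyperbolic metric. A weighted Delaunay decomposition of $X$ is the projection of a convex polyhedral surface invariant under $\pi_1(S)$. For a torus, one takes the lower convex hull of the points $(z,|z|^2-w_z)$, where $z$ runs over a periodic point set with periodic weights $w_z$. For a hyperbolic surface, one takes the convex hull of finitely many orbits in the future cone of Minkowski space and projects radially. We say that $G$ is \emph{realizable on $X$} if it is isotopic to such a decomposition.

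Choosing positive edge weights and minimizing the Dirichlet energy over all metrics realizes an essentially $3$-connected $G$ on \emph{some} $X$ \cite{Lam,LamHyp}. The metric is an output of this construction, and already on the torus not every metric occurs \cite{EL,Lam}. \smallskip

\noindent\textbf{Question A:} Given both $G$ and $X$, when is $G$ realizable on $X$? \medskip

\noindent\textbf{Convex polyhedral surfaces.} Convexity and planarity make sense in any real projective $3$-manifold $M$. Examples are hyperbolic $3$-manifolds and flat, de Sitter or anti-de Sitter spacetimes. \smallskip

\noindent\textbf{Question B:} Given $M$, which decompositions come from convex polyhedral surfaces in $M$? \medskip

\noindent\textbf{Crossing numbers and slopes.} For a free homotopy class $\gamma$, let $\mu_G(\gamma)$ be the least number of times that a curve in $\gamma$ meets the graph of $G$, where the curve may pass through vertices \cite{Sch92}. The minimum over nontrivial $\gamma$ is the \emph{face-width}. We compare $G$ with the ordinary Delaunay decomposition $D_X$ of $X$ with a single vertex, placed at any point. It is dual to the tiling by Dirichlet domains.

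On the torus, fix an oriented basis $\gamma_1,\gamma_2$ of homology. For $\tau$ in the upper half plane $\mathbb H$, let $S_\tau$ be the Euclidean torus whose periods are proportional to $1$ and $\tau$. A \emph{slope} is a primitive class $p\gamma_1+q\gamma_2$ up to sign. We place it at $-p/q\in\partial\mathbb H$. Let $\Pi_G\subset \mathbb H$ be the hyperbolic convex hull of the slopes of the non-contractible simple cycles of $G$.

\begin{theorem}\label{thm:torus}
Let $G$ be an essentially $3$-connected decomposition of the torus. Then $\Pi_G$ is an edge or a finite union of triangles of the Farey tessellation, and $G$ is realizable on $S_\tau$ if and only if $\tau$ lies in the relative interior of $\Pi_G$.

In particular, if the lattice of $X=S_\tau$ has no orthogonal basis, the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is realizable on $X$.
\item Each of the three edges of $D_X$ is homotopic to a simple cycle of $G$.
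\item $\mu_G\geq\mu_{D_X}$.
\end{enumerate}
\end{theorem}

Criterion (iii) persists in higher genus up to constants.

\begin{theorem}\label{thm:hyp}
There is an absolute constant $C$ with the following property. For every closed hyperbolic surface $X$ of genus $g$ and every essentially $3$-connected decomposition $G$,
\[
\mu_G\geq C\,\mu_{D_X}\quad\Longrightarrow\quad G\text{ is realizable on }X\quad\Longrightarrow\quad \mu_G\geq \frac{\mu_{D_X}}{24g}.
\]
\end{theorem}

The first implication rests on a sufficient condition for Question B. A decomposition is \emph{polyhedral} if every face is bounded by a simple cycle and any two faces are disjoint or meet in one vertex or one edge. For a decomposition $D$, we write $D^\sharp$ for the dual of its second barycentric subdivision. It is trivalent and polyhedral.

\begin{theorem}\label{thm:proj}
Let $P\cong S$ be a convex polyhedral surface with decomposition $D$ in a real projective $3$-manifold $M$. Let $G$ be a polyhedral decomposition whose graph contains, up to isotopy, a subdivision of the graph of $D^\sharp$. Then $G$ is the decomposition of convex polyhedral surfaces in $M$ arbitrarily close to $P$.
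\end{theorem}

If only the isomorphism type of $G$ is prescribed, the dependence on the metric disappears.

\begin{corollary}\label{cor}
Let $G$ be essentially $3$-connected.
\begin{enumerate}[(a)]
\item If $g=1$ and $G$ has face-width at least $2$, then $G$ is isomorphic to a weighted Delaunay decomposition of every Euclidean torus.
\item For each $g\geq2$ there is $w_g$ such that, if $G$ has face-width at least $w_g$, then $G$ is isomorphic to a weighted Delaunay decomposition of every hyperbolic surface of genus $g$.
\item For $P\subset M$ as in Theorem \ref{thm:proj} there is $w_D$, depending only on $D$, such that every $G$ of face-width at least $w_D$ is isomorphic to the decomposition of a convex polyhedral surface in $M$.
\end{enumerate}
\end{corollary}

\subsection{Related work}
Our starting point is the correspondence between edge weights and weighted Delaunay decompositions of tori, due to Erickson and Lin \cite{EL} and to Lam \cite{Lam}. Its hyperbolic counterpart is in \cite{KT,LamHyp}. In these works the weights determine the metric. Colin de Verdi\`ere \cite{CdV} fixes the metric and obtains geodesic triangulations, which need not be weighted Delaunay. In theorems of Alexandrov type such as \cite{FP}, one prescribes the induced metric on a polyhedral surface, and both the combinatorics and the ambient manifold are outputs. We know of no earlier characterization in which the graph and the geometry are both prescribed.

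The function $\mu_G$ was studied by Schrijver \cite{Sch91,Sch92,Sch93}, and the equivalence of (ii) and (iii) in Theorem \ref{thm:torus} is his. Proposition \ref{prop:formula} is the second-order term of Forman's formula for the twisted Laplacian \cite{Forman}. Its relation to cycles on the torus is explained by Kenyon \cite{Kenyon}. The main new point in Theorem \ref{thm:torus} is that the constraint given by this formula is the only one.

The proof of Theorem \ref{thm:proj} adapts the face splitting of Barnette and Gr\"unbaum \cite{BG} to a fixed holonomy. Proposition \ref{prop:subdivision} is a relative of the Robertson--Seymour theorem on surface minors \cite{RS} that keeps track of the isotopy class. Its proof uses a maximal stretch argument of the kind familiar from equivariant Lipschitz maps \cite{GK}.

\section{The energy form of a toroidal graph}

In this section and the next two, $S$ is a torus. Two slopes are \emph{Farey neighbours} if their intersection number is $\pm1$. The geodesics joining Farey neighbours cut $\mathbb H$ into the ideal triangles of the Farey tessellation.

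Up to positive scalars, the nonzero positive semidefinite quadratic forms on $H^1(S,\mathbb R)$ form a closed disk. We identify it with $\mathbb H\cup\partial\mathbb H$ by sending $\tau$ to the form
\[
\xi\mapsto|\tau\,\xi(\gamma_1)-\xi(\gamma_2)|^2 ,
\]
and write $[Q]$ for the point given by a form $Q$. This is the Klein model, so segments of forms give hyperbolic geodesics. A point $\tau\in\mathbb H$ corresponds to the squared norm of constant $1$-forms on $S_\tau$. A slope $\gamma$ corresponds to the form $\gamma^2:\xi\mapsto\xi(\gamma)^2$.

For edge weights $c:E\to\mathbb R_{>0}$, define
\[
Q_c(\xi):=\min_{\omega}\sum_{e\in E}c_e\,\omega_e^2,
\]
where $\omega$ runs over the closed discrete $1$-forms in the class $\xi$.

\begin{proposition}\label{prop:lam}
An essentially $3$-connected $G$ is realizable on $S_\tau$ if and only if $[Q_c]=\tau$ for some positive edge weights $c$.
\end{proposition}
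\begin{proof}
By \cite[Theorem 1.1]{Lam}, the weighted Delaunay realizations of $G$ are exactly the minimizers, for the various positive $c$, of the Dirichlet energy over all realizations in Euclidean tori of unit area. On such a torus with orthonormal coordinates $x,y$, the least energy is $\frac12(Q_c(dx)+Q_c(dy))$. The determinant of $Q_c$ in the basis $dx,dy$ does not depend on the torus. Hence the energy is least exactly when $Q_c$ is a multiple of the identity in this basis.
\end{proof}

We call $U\subset E$ \emph{unicyclic} if $(V,U)$ is connected, $|U|=|V|$, and the unique simple cycle of $U$ is non-contractible. The slope $\gamma_U$ of this cycle is the slope of $U$. Every non-contractible simple cycle extends to a unicyclic subgraph. For $A\subset E$ we put $c^A:=\prod_{e\in A}c_e$.

\begin{proposition}\label{prop:formula}
With $T$ running over spanning trees and $U$ over unicyclic subgraphs,
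\begin{equation}\label{eq:formula}
Q_c=\frac{\sum_U c^U\,\gamma_U^2}{\sum_T c^T}.
\end{equation}
Consequently $[Q_c]$ lies in the relative interior of $\Pi_G$.
\end{proposition}
\begin{proof}
Let $d$ be the $E\times V$ incidence matrix with one column removed, and let $m$ be a closed $1$-form in the class $\xi$. For the inner product given by $c$, the number $Q_c(\xi)$ is the squared distance from $m$ to the column space of $d$. It is therefore the quotient of the Gram determinants of $(d\mid m)$ and of $d$.

We expand both by the Cauchy--Binet formula. The denominator is $\sum_Tc^T$. The minor of $(d\mid m)$ on a set $U$ of $|V|$ edges vanishes unless $U$ contains a spanning tree. In that case we add an exact form to $m$ so that it vanishes on the tree. The minor is then, up to sign, the period of $m$ along the cycle of $U$. This proves \eqref{eq:formula}. The last claim holds because every slope of a simple cycle appears with a positive coefficient.
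\end{proof}

\section{Unicyclic subgraphs and the Farey tessellation}

\begin{definition}
The \emph{exchange graph} $\mathcal U$ has the unicyclic subgraphs as nodes. Two nodes are adjacent if they have $|V|-1$ edges in common. A \emph{chord} is a pair of adjacent nodes with different slopes.
\end{definition}

Let $UU'$ be a chord. Then $U\cap U'$ contains no cycle and is a spanning tree. Two fundamental cycles of one spanning tree are disjoint or meet in a single path, possibly a vertex. Since the slopes differ, they are Farey neighbours. Thus every chord lies over an edge of the Farey tessellation.

We consider two moves between chords.
\begin{itemize}
\item A \emph{turn} passes from one side to another of a triangle of $\mathcal U$ whose nodes have three different slopes. Such a triangle lies over a Farey triangle.
\item A \emph{slide} passes from $UU'$ to $WW'$, where $U,W$ have the same slope and are equal or adjacent, and likewise $U',W'$. It preserves the Farey edge.
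\end{itemize}
Two chords in a common triangle of $\mathcal U$ always differ by a turn or a slide.

\begin{proposition}\label{prop:connected}
Every node belongs to a chord, and any two chords are connected by turns and slides.
\end{proposition}
\begin{proof}
Fix a spanning tree $T$. The nodes containing $T$ are pairwise adjacent. They carry at least two slopes, because the fundamental cycles generate $H_1(S,\mathbb Z)$. This gives the first claim. The chords among these nodes form a complete multipartite graph, which is connected, and two of them with a common node lie in a triangle. So all chords with intersection $T$ are connected by moves.

Any two spanning trees are related by a sequence of exchanges. It remains to connect a chord at $T$ with a chord at $T'=T-e+e'$. Put $W=T\cup T'$ and let $\gamma$ be the homology class of its cycle. For $x\notin W$, the subgraphs $T+x$ and $T'+x$ have $|V|-1$ common edges, and the classes of their cycles differ by a multiple of $\gamma$.

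If $\gamma\neq0$, choose $x$ so that $T+x$ is a node of slope different from $\gamma$. Then $T'+x$ is such a node too, and the chords $\{W,T+x\}$ and $\{W,T'+x\}$ lie in a common triangle. If $\gamma=0$, take any chord $\{T+x,T+y\}$. Then $x,y\notin W$, and the chord slides to $\{T'+x,T'+y\}$.
\end{proof}

A closed walk in $\mathcal U$ defines a loop in $\mathbb H\cup\partial\mathbb H$, its \emph{shadow}, by joining the successive slopes with geodesics.

\begin{proposition}\label{prop:winding}
The set $\Pi_G$ is a Farey edge or a finite union of Farey triangles. In the second case, for every interior point $\tau$ of $\Pi_G$ there is a closed walk in $\mathcal U$ whose shadow avoids $\tau$ and winds once around it.
\end{proposition}
\begin{proof}
If there are no turns, then by Proposition \ref{prop:connected} all chords lie over one Farey edge, and this edge is $\Pi_G$. Otherwise consider the Farey triangles over which turns occur. By the same proposition they are connected through common sides, and their vertices are exactly the slopes of the nodes. Their union is thus a convex ideal polygon, equal to $\Pi_G$.

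If $\tau$ is inside one of these triangles, take a triangle of $\mathcal U$ over it. Otherwise $\tau$ lies on the common side $\alpha\beta$ of two of them, say $\alpha\beta\lambda$ and $\alpha\beta\nu$. Connect a chord over $\alpha\lambda$ to a chord over $\alpha\nu$ by moves. Since the geodesic $\alpha\beta$ separates $\mathbb H$, the sequence contains a turn over $\alpha\beta\lambda$, followed by some slides over $\alpha\beta$, followed by a turn over $\alpha\beta\nu$.

The slides give a walk through nodes of slope $\alpha$ and a walk through nodes of slope $\beta$. The first turn joins their initial nodes through a node of slope $\lambda$. The second turn joins their final nodes through a node of slope $\nu$. The shadow of the resulting closed walk is the boundary of the quadrilateral $\lambda\alpha\nu\beta$.
\end{proof}

\section{Proof of Theorem \ref{thm:torus}}

\begin{proposition}\label{prop:onto}
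Every $\tau$ in the relative interior of $\Pi_G$ equals $[Q_c]$ for some positive $c$.
\end{proposition}
\begin{proof}
On the cube $[0,1]^E$ consider the polynomial map
\[
R(s):=\sum_U\ \prod_{e\in U}s_e\prod_{e\notin U}(1-s_e)\ \gamma_U^2 .
\]
The point $[R(s)]$ depends continuously on $s$ wherever $R(s)\neq0$. In the open cube, \eqref{eq:formula} gives $[R(s)]=[Q_c]$ with $c_e=s_e/(1-s_e)$. For adjacent nodes $U,U'$ with indicator vectors $\mathbf 1_U,\mathbf 1_{U'}$, we have
\[
R\big((1-t)\mathbf 1_U+t\,\mathbf 1_{U'}\big)=(1-t)^2\gamma_U^2+t^2\gamma_{U'}^2\neq0 .
\]
Hence a closed walk in $\mathcal U$ gives a loop in the cube that $[R]$ maps to its shadow.

Suppose $\Pi_G$ is a polygon, and take the loop provided by Proposition \ref{prop:winding}. Push it into the open cube by $s_e\mapsto(1-\varepsilon)s_e+\varepsilon/2$. For small $\varepsilon$ its image under $[R]$ still winds once around $\tau$. The loop is contractible in the open cube, so $[R]$ takes the value $\tau$ there.

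If $\Pi_G$ is a geodesic, the image of the open cube is a connected subset of it that accumulates at both ends. It is the whole geodesic.
\end{proof}

We use two results of Schrijver \cite{Sch91,Sch93} on decompositions of the torus. Here $\gamma\cdot\delta$ is the intersection number.
\begin{enumerate}
\item[(S1)] A primitive class $\gamma$ contains a simple cycle of $G$ if and only if $|\gamma\cdot\delta|\leq\mu_G(\delta)$ for all $\delta$.
\item[(S2)] There is a finite set $A\subset H_1(S,\mathbb Z)$ with $\mu_G(\delta)=\max_{\gamma\in A}|\gamma\cdot\delta|$ for all $\delta$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
The first part is the combination of Propositions \ref{prop:lam}, \ref{prop:formula}, \ref{prop:winding} and \ref{prop:onto}.

The open Farey triangle with vertices $\infty,0,-1$ is given by $-1<\operatorname{Re}\tau<0$ and $|\tau+\frac12|>\frac12$. These inequalities say that the triangle with vertices $0,1,1+\tau$ is acute. Equivalently, $D_X$ is the triangulation with edges $\gamma_1,\gamma_2,\gamma_1+\gamma_2$. On the sides of the Farey triangle, two of these vectors are orthogonal.

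By a change of basis, if the lattice has no orthogonal basis, then $\tau$ lies in the open Farey triangle whose vertices are the slopes $\alpha_1,\alpha_2,\alpha_3$ of the edges of $D_X$. This triangle is contained in $\Pi_G$ if (ii) holds and is disjoint from $\Pi_G$ otherwise. Hence (i)$\iff$(ii).

Finally, $\mu_{D_X}(\delta)$ is the word length of $\delta$ in the generators $\pm\alpha_i$, which equals $\max_i|\alpha_i\cdot\delta|$. So (ii)$\iff$(iii) is (S1).
\end{proof}

\begin{example}
Take two vertices $u,v$ and four edges, joining a lift of $u$ to the translates of a lift of $v$ by $0,\gamma_1,\gamma_2,\gamma_1+\gamma_2$. The universal cover is the square grid, and $\Pi_G$ is the ideal quadrilateral with vertices $\infty,-1,0,1$.

Normalize $c$ to be a probability measure on $\{0,1\}^2$, with mean $(p,q)$. Then $Q_c$ is its covariance form. For $0<t<1$, the equation $[Q_c]=t\sqrt{-1}$ says that the two coordinates are independent and that
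\[
p(1-p)=t^2\,q(1-q).
\]
The solutions form two arcs, one with $p<\frac12$ and one with $p>\frac12$. The pair $(p,q)$ records the position of $u$ relative to $v$. Thus the realizations on a fixed torus can form a disconnected space, and the isotopy part of Steinitz's theorem does not carry over.
\end{example}

\section{Convex polyhedral surfaces with fixed holonomy}

A \emph{convex polyhedral surface} in a projective $3$-manifold $M$ is an embedded closed surface with a cellular decomposition that satisfies two conditions in affine charts. Every face develops to a plane convex polygon with all angles less than $\pi$. Near every vertex, the surface bounds a convex cone with all dihedral angles less than $\pi$. When we say that another such surface is \emph{close} to $P$, we mean that it is a small isotopic displacement of $P$ and that its face planes are close to local supporting planes of $P$ at nearby points.

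Let $P$ have decomposition $H=(V,E,F)$. Developing a collar of $P$ gives a holonomy $\rho:\pi_1(S)\to \mathrm{PGL}_4(\mathbb R)$. Consider the $\rho$-equivariant assignments of a point $x_i\in\mathbb{RP}^3$ to each vertex and a plane $y_\phi$ to each face of the universal cover. They form a manifold of dimension $3|V|+3|F|$. Each of the $2|E|$ corners of $H$ imposes one \emph{incidence equation} $x_i\in y_\phi$. Since $\rho$ is fixed, every solution near the one given by $P$ defines an embedded polyhedral surface in the same manifold $M$.

\begin{definition}
The surface $P$ is \emph{regular} if the incidence equations have independent differentials at $P$. Equivalently, the kernel of the linearized system has dimension $3|V|+3|F|-2|E|$.
\end{definition}

A convex polyhedral surface with trivalent vertices is regular. Indeed, the three planes at a vertex meet transversally, so the three equations involving $x_i$ can be solved for $x_i$.

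\begin{proposition}\label{prop:truncate}
If $P$ has decomposition $D$, then arbitrarily close to $P$ there are regular convex polyhedral surfaces with decomposition $D^\sharp$.
\end{proposition}
\begin{proof}
Cut off every vertex by a plane close to one that supports $P$ only at that vertex. What remains of the old edges are pairwise disjoint edges with trivalent ends. Cut off each of them, by pushing slightly inwards a plane that supports the surface only along that edge. The result is convex and trivalent. It has one face for every cell of $D$, and its decomposition is dual to the barycentric subdivision of $D$. A decomposition and its dual have the same barycentric subdivision, so repeating the construction gives $D^\sharp$.
\end{proof}

Let $H$ be polyhedral. Let $a,b$ be points on the boundary of a face $\phi$ that do not lie on a common closed edge of $\phi$. Each may be a vertex or an interior point of an edge. \emph{Splitting} $\phi$ means adding an edge $ab$ across it. The new decomposition $H'$ is again polyhedral. Indeed, the two new faces meet in the edge $ab$, and each meets any other face in a connected part of the intersection of that face with $\phi$.

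\begin{proposition}\label{prop:split}
If $P$ is a regular convex polyhedral surface with decomposition $H$, then arbitrarily close to $P$ there are regular convex polyhedral surfaces with decomposition $H'$.
\end{proposition}
\begin{proof}
Draw $ab$ as a straight segment and give both new faces $\phi_1,\phi_2$ the plane of $\phi$. This solves the incidence equations of $H'$. Choose a vertex $w\ne a,b$ of $\phi_1$, and let $\theta=0$ be a local equation for the additional incidence $x_w\in y_{\phi_2}$. We claim that $\theta$ and the equations of $H'$ have independent differentials.

Let $k\in\{0,1,2\}$ be the number of new vertices and $\kappa$ the dimension of the kernel for $H$. The points $a,b,w$ are not collinear, so they determine a plane to first order. A vector in the kernel of the enlarged system therefore moves the planes of $\phi_1$ and $\phi_2$ in the same way, and gives a vector in the kernel for $H$. Conversely, every vector in the kernel for $H$ extends, with one free parameter for each new vertex, which lies on two transversal planes. The kernel of the enlarged system thus has dimension $\kappa+k$. Compared with $H$, there are $3k+3$ more variables and $2(k+1)+1$ more equations. The difference is $k$, so the claim follows from the regularity of $P$.

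By the implicit function theorem, the equations of $H'$ have nearby solutions with either sign of $\theta$, and their differentials remain independent there. Choose the sign that makes the dihedral angle at $ab$ less than $\pi$. All other dihedral angles stay less than $\pi$.

The link of every vertex is then a simple spherical polygon with at least three corners and all interior angles less than $\pi$. Such a polygon is convex and its sides are shorter than $\pi$. Hence the vertex cones are convex and all angles of the faces are less than $\pi$, also at the new vertices.
\end{proof}

The graph of a polyhedral decomposition is simple and $3$-connected \cite[Section 5.5]{MT}.

\begin{proof}[Proof of Theorem \ref{thm:proj}]
Consider the subgraphs $K$ of $G$ that are subdivisions of the graph of a polyhedral decomposition $H$, where $H$ is realized by regular convex polyhedral surfaces arbitrarily close to $P$. There is one by Proposition \ref{prop:truncate}. Take $K$ with the largest number of edges, and suppose $K\neq G$.

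Assume first that some edge $L$ of $H$, with ends $s,t$, has a vertex of $G$ in its interior. Since $G-\{s,t\}$ is connected, it contains a shortest path from the interior of $L$ to $K\setminus L$. This path crosses a single face of $H$, and its ends do not lie on a common closed edge. Adding it to $K$ splits that face. By Proposition \ref{prop:split}, this contradicts the choice of $K$.

Otherwise no edge of $H$ is subdivided. As $G$ is $2$-connected, it contains a path with distinct ends $a,b\in K$ and with no other vertex and no edge in $K$. The path crosses a face $\phi$. If $a,b$ are not joined by an edge of $\phi$, we split $\phi$ as before. If they are, the path has at least two edges, because $G$ is simple. Replacing the edge $ab$ by the path gives a larger subgraph isotopic to $K$. Both cases contradict the choice of $K$.

Hence $K=G$. Since $G$ has no vertices of degree two, $H=G$.
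\end{proof}

\section{Fine drawings from harmonic maps}

We now derive the hypothesis of Theorem \ref{thm:proj} from crossing numbers.

\begin{proposition}\label{prop:subdivision}
There is an absolute constant $C\geq 3$ with the following property. Let $D$ be a decomposition all of whose vertices have degree at least $8$, and let $G$ be polyhedral with $\mu_G\geq C\mu_D$. Then $G$ contains, up to isotopy, a subdivision of the graph of $D^\sharp$.
\end{proposition}

We use an auxiliary metric. Make each triangle of the barycentric subdivision of $D$ a hyperbolic triangle with angles $\pi/8$ at the vertex, $\pi/2$ at the edge midpoint and $\pi/3$ at the face centre. Its sides are shorter than $1$, and all cone angles are at least $2\pi$. Smoothing the cone points inside very small disks gives a Riemannian surface $Y$ of curvature at most $-1$.

Write $\Gamma=\pi_1(S)$, and let $\ell(\gamma)$ be the length of the closed geodesic of $Y$ in the class $\gamma$. A non-contractible curve that meets $D$ in $k$ points is homotopic to a chain of $2k$ segments between vertices and face centres. Hence
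\begin{equation}\label{eq:length}
\ell(\gamma)\leq2\mu_D(\gamma).
\end{equation}

\begin{proposition}\label{prop:fine}
Let $G$ be polyhedral with $\ell\leq\varepsilon\mu_G$, and let $\eta>2\operatorname{arccosh}(e^\varepsilon)$. Then $G$ is isotopic to a decomposition of $Y$ whose faces have diameter less than $\eta$.
\end{proposition}
\begin{proof}
The barycentric subdivision $B$ of $G$ is a simplicial complex. A closed walk of $n$ edges in $B$ can be pushed off so that it meets $G$ at most $n$ times. Its class therefore satisfies
\begin{equation}\label{eq:walk}
\ell(\gamma)\leq\varepsilon n .
\end{equation}
A \emph{drawing} is a $\Gamma$-equivariant map from the vertices of $\tilde B$ to $\tilde Y$, with edges sent to geodesic segments. The largest edge length is a proper function of the drawing. Let $\lambda$ be its minimum, and choose a minimizer with the fewest orbits of edges of length $\lambda$. We show that $\log\cosh\lambda\leq\varepsilon$.

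Let $x$ be an end of an edge of length $\lambda$, and let $u$ be any direction at $x$. Then some edge of length $\lambda$ at $x$ makes an angle of at least $\pi/2$ with $u$. Otherwise, moving the orbit of $x$ slightly along $u$ would shorten all these edges, contrary to our choice. We can thus build a path $o=x_0,x_1,\dots$ of edges of length $\lambda$ in which the angle at $x_n$ between $o$ and $x_{n+1}$ is at least $\pi/2$. Comparison with the hyperbolic plane gives
\[
\cosh d(o,x_{n+1})\geq\cosh d(o,x_n)\cosh\lambda,
\]
and hence $d(o,x_n)\geq n\log\cosh\lambda$.

We recall a standard fact (compare \cite{AMS}). There are a finite set $A\subset\Gamma$ and a constant $b$ such that every $\gamma\in\Gamma$ satisfies $\ell(\gamma a)\geq d(o,\gamma o)-b$ for some $a\in A$. Indeed, $\Gamma$ acts minimally on the circle at infinity. By compactness, for all but finitely many $\gamma$ one can choose $a$ from a fixed finite set so that $\gamma a\,o$ and $(\gamma a)^{-1}o$ make an angle of at least $\pi/2$ at $o$. The broken geodesic through the points $(\gamma a)^jo$ then loses only a bounded length at each corner.

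Extend the path $x_0,\dots,x_n$ by boundedly many edges, first to a translate $\gamma o$ of its initial vertex and then to $\gamma a\,o$. By \eqref{eq:walk},
\[
n\log\cosh\lambda-O(1)\leq\ell(\gamma a)\leq\varepsilon\,(n+O(1)).
\]
Letting $n\to\infty$ gives $\log\cosh\lambda\leq\varepsilon$, so $\lambda<\eta/2$.

It remains to make the drawing an embedding. Minimize $\sum_e\exp(p\,\ell_e^2)$ over all drawings, where $\ell_e$ is the length of the edge $e$ of $B$. For large $p$, all edges of the minimizer are shorter than $\eta/2$. The minimizer is a critical point of the Dirichlet energy with the positive weights $c_e=\exp(p\,\ell_e^2)$, and by convexity it minimizes that energy. By Colin de Verdi\`ere's theorem \cite{CdV}, an energy minimizer for a simplicial triangulation of a closed surface of nonpositive curvature is a geodesic triangulation. Every face of $G$ is the star of a vertex of $B$, so its diameter is less than $\eta$.
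\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:subdivision}]
Draw $D^\sharp$ on $Y$ with the same piecewise geodesic pattern in every triangle. Its graph avoids the disks where the metric was smoothed, so its local geometry does not depend on $D$. Hence there are absolute constants $r>2\eta>0$ with the following properties.
\begin{itemize}
\item The balls of radius $3r$ about its vertices are disjoint and meet only their own edges.
\item The parts of its edges outside the balls of radius $r$ are arcs at mutual distance more than $2\eta$.
\item The $2r$-neighbourhood of the graph lies in a regular neighbourhood $N$ of it, and that of each edge lies in a disk in $N$.
\end{itemize}
Choose $C\geq3$ with $2\operatorname{arccosh}(e^{2/C})<\eta$. By \eqref{eq:length} and Proposition \ref{prop:fine}, we may assume that the faces of $G$ have diameter less than $\eta$.

To each ball of radius $r$ and each arc, assign the union of the boundaries of the faces of $G$ that meet it. These are connected subgraphs. Two of them intersect exactly when one belongs to an arc and the other to a ball at an end of that arc. In the subgraph of each arc, choose a shortest path between the subgraphs of its two balls. In the subgraph of each ball, choose a minimal tree joining the ends of its three paths. The union $K$ of these paths and trees is a subdivision of the trivalent graph of $D^\sharp$.

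The natural homeomorphism from that graph to $K$ is homotopic in $N$ to the inclusion. So $K\to N$ is a homotopy equivalence, and $N$ is a regular neighbourhood of $K$ with the same boundary walks. The homeomorphism therefore extends to a homeomorphism of $S$ that is homotopic, and hence isotopic, to the identity.
\end{proof}

\section{Proof of Theorem \ref{thm:hyp}}

An essentially $3$-connected decomposition of face-width at least $3$ is polyhedral. Indeed, the conditions on faces hold on the universal cover by $3$-connectivity. A failure on $S$ would give a non-contractible curve meeting the graph at most twice.

Write $X=\mathbb H^2/\Gamma$, where $\mathbb H^2$ is the hyperboloid in the future cone $I^+\subset\mathbb R^{2,1}$. Let $p$ be the vertex of $D_X$. The decomposition $D_X$ has between $2g$ and $6g-3$ edges, so $p$ has degree at least $8$.

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
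Suppose $\mu_G\geq C\mu_{D_X}$, with $C$ as in Proposition \ref{prop:subdivision}. Then $G$ has face-width at least $3$. It is therefore polyhedral and contains a subdivision of the graph of $D_X^\sharp$. The boundary of the convex hull of the lifts of $p$ descends to a convex polyhedral surface $P$ in $M=I^+/\Gamma$ with decomposition $D_X$ \cite{NP}. By Theorem \ref{thm:proj}, there is a convex polyhedral surface $P'\subset M$ close to $P$ with decomposition $G$.

The radial direction points strictly to the convex side of every supporting plane of $P$, and hence of every face plane of $P'$. So the radial projection $P'\to X$ is a local homeomorphism of degree one, that is, a homeomorphism. Let $u:I^+\to\mathbb R$ be the function that is homogeneous of degree one and equals $1$ on the lift of $P'$. It is locally concave, hence concave. Thus the lift of $P'$ bounds the convex set $\{u\geq1\}$, which is the convex hull of its vertices. Hence $G$ is realizable on $X$.

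Conversely, suppose $G$ is realizable. Each face $\phi$ of the corresponding convex hull is the set where a linear function $-\langle m_\phi,\cdot\rangle$ is minimal. As $\Gamma$ is cocompact, a nonzero linear function of this form attains its minimum on an orbit in $I^+$ only if $m_\phi$ is future timelike. We normalize $m_\phi\in\mathbb H^2$. Let $x\in\mathbb H^2$ be the radial projection of a vertex of $\phi$. Since
\[
-\langle m_\phi,\gamma x\rangle=\cosh d(m_\phi,\gamma x),
\]
no point in the orbit of $x$ is closer to $m_\phi$ than $x$. So the segment from $m_\phi$ to $x$ projects to a shortest path in $X$.

A curve that meets $G$ in $k=\mu_G(\gamma)$ points gives a closed chain of $k$ vertices and $k$ faces, each incident to the next. Replacing each face $\phi$ by $m_\phi$, we represent $\gamma$ by a chain of $2k$ shortest paths.

Now draw $D_X$ by joining $p$ to one point on each side of its Dirichlet domain, compatibly with the side pairings. This drawing consists of at most $12g-6$ shortest paths. Two shortest paths with two common points either lie on a common geodesic or have the same ends. For a generic choice of the points on the sides, each path of the drawing therefore meets each path of the chain at most once. Hence
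\[
\mu_{D_X}(\gamma)\leq2k\,(12g-6)\leq24g\,\mu_G(\gamma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) Suppose that the simple cycles of $G$ have at most three slopes. By Theorem \ref{thm:torus} these are vertices of one Farey triangle. Consider the symmetric convex set
\[
\mathcal N:=\{\gamma\in H_1(S,\mathbb R):\ |\gamma\cdot\delta|\leq\mu_G(\delta)\text{ for all }\delta\}.
\]
By (S1), all its lattice points are multiples of these three slopes. If $2\alpha,2\beta\in\mathcal N$ for two of them, then $\alpha\pm\beta\in\mathcal N$, which gives four slopes. So there is a slope $\alpha$ with $|\gamma\cdot\alpha|\leq1$ for all lattice points $\gamma\in\mathcal N$. By (S2), $\mu_G(\alpha)\leq1$, contrary to the assumption.

Thus $\Pi_G$ contains two adjacent Farey triangles. Its interior contains an open Farey triangle and a Farey edge, and so meets every orbit of $\mathrm{PSL}_2(\mathbb Z)$ in $\mathbb H$. Theorem \ref{thm:torus} gives the claim.

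(c) By Robertson and Seymour \cite{RS}, \cite[Theorem 5.9.2]{MT}, every graph on $S$ of sufficiently large face-width contains a given embedded graph as a surface minor, up to a homeomorphism of $S$. We apply this to $D^\sharp$. As it is trivalent, the minor gives a subdivision, and Theorem \ref{thm:proj} applies.

(b) Up to isomorphism there are finitely many decompositions of genus $g$ with one vertex. Let $w_g$ be the largest of their constants $w_D$, and argue as in the first half of the proof of Theorem \ref{thm:hyp}.
\end{proof}

\begin{remark}
For $g\geq2$ we do not obtain an exact criterion. We do not know whether the factor $g$ in Theorem \ref{thm:hyp} can be removed, nor whether realizability on a hyperbolic surface depends on $G$ only through $\mu_G$, as it does on the torus.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMS} H. Abels, G. Margulis and G. Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. 91 (1995), 1--30.

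\bibitem{BG} D. Barnette and B. Gr\"unbaum, \emph{On Steinitz's theorem concerning convex 3-polytopes and on some properties of planar graphs}, in: The Many Facets of Graph Theory, Lecture Notes in Math. 110, Springer, 1969, 27--40.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Comment rendre g\'eod\'esique une triangulation d'une surface?}, Enseign. Math. 37 (1991), 201--212.

\bibitem{EL} J. Erickson and P. Lin, \emph{A toroidal Maxwell--Cremona--Delaunay correspondence}, arXiv:2003.10057.

\bibitem{FP} F. Fillastre and R. Prosanov, \emph{Polyhedral surfaces in flat $(2+1)$-spacetimes and balanced cellulations on hyperbolic surfaces}, arXiv:2312.14266.

\bibitem{Forman} R. Forman, \emph{Determinants of Laplacians on graphs}, Topology 32 (1993), 35--46.

\bibitem{GK} F. Gu\'eritaud and F. Kassel, \emph{Maximally stretched laminations on geometrically finite hyperbolic manifolds}, Geom. Topol. 21 (2017), 693--840.

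\bibitem{KT} T. Kajigaya and R. Tanaka, \emph{Uniformizing surfaces via discrete harmonic maps}, arXiv:1905.05427.

\bibitem{Kenyon} R. Kenyon, \emph{The Laplacian on planar graphs and graphs on surfaces}, arXiv:1203.1256.

\bibitem{Lam} W. Y. Lam, \emph{Delaunay decompositions minimizing energy of weighted toroidal graphs}, arXiv:2203.03846.

\bibitem{LamHyp} W. Y. Lam, \emph{Discrete harmonic maps between hyperbolic surfaces}, arXiv:2405.02205.

\bibitem{MT} B. Mohar and C. Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University Press, 2001.

\bibitem{NP} M. N\"a\"at\"anen and R. Penner, \emph{The convex hull construction for compact surfaces and the Dirichlet polygon}, Bull. London Math. Soc. 23 (1991), 568--574.

\bibitem{RS} N. Robertson and P. Seymour, \emph{Graph minors. VII. Disjoint paths on a surface}, J. Combin. Theory Ser. B 45 (1988), 212--254.

\bibitem{Sch91} A. Schrijver, \emph{Disjoint circuits of prescribed homotopies in a graph on a compact surface}, J. Combin. Theory Ser. B 51 (1991), 127--159.

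\bibitem{Sch92} A. Schrijver, \emph{On the uniqueness of kernels}, J. Combin. Theory Ser. B 55 (1992), 146--160.

\bibitem{Sch93} A. Schrijver, \emph{Graphs on the torus and geometry of numbers}, J. Combin. Theory Ser. B 58 (1993), 147--158.

\end{thebibliography}

\end{document}
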